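\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sto}{\ensuremath{\mathsf{STO}}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Grow}{\mathrm{Grow}}

\title{A Simpler Quasi-Polynomial Algorithm for\\ Submodular Tree Orienteering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In submodular tree orienteering, we are given a directed graph on $n$ vertices with edge costs, a root, a budget $B$ and a monotone submodular function $f$ on the vertices. We seek a rooted arborescence within the budget that has the largest value of $f$. Ghuge and Nagarajan gave an $O(\frac{\log k}{\log\log k})$-approximation in time $(n\log B)^{O(\log^{1+\epsilon}k)}$, where $k$ is the size of an optimal arborescence. We give a short, self-contained proof of their theorem. The algorithm is one recursion that attaches vertices by cheapest edges and prunes a list of candidates. It guesses no separators, responsibility sets or budgets, and it uses no binary search. The analysis places the optimal arborescence on the integer line so that every dyadic interval holds at most one vertex with a child outside it. The resulting statement is slightly stronger: the number of steps is $n^{O(\log^{1+\epsilon}k)}$, independent of $B$, and $f$ need not be polynomially bounded.
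\end{abstract}

\section{Introduction}

Many problems in directed network design ask for a cheap arborescence that reaches a valuable set of vertices. In directed Steiner tree the set is prescribed and the cost is minimized. In \emph{submodular tree orienteering} (\sto) the cost has a hard limit, and a monotone submodular function of the reached vertices is maximized. An algorithm for the second problem gives one for the first, at the loss of a logarithmic factor.

Ghuge and Nagarajan~\cite{GN} introduced \sto and approximated it within $O(\frac{\log k}{\log\log k})$ in quasi-polynomial time, where $k$ is the size of an optimal solution. This also gave a combinatorial proof of the $O(\frac{\log^2 k}{\log\log k})$ ratio for directed Steiner tree. The purpose of this paper is to simplify the proof of their main theorem.

\subsection{Results and Techniques}

We prove the following form of \cite[Theorem~1.1]{GN}.

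\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, \sto has a deterministic $O(\frac{\log k}{\log\log k})$-approximation algorithm with running time $n^{O(\log^{1+\epsilon}k)}$.
\end{theorem}

The proof in \cite{GN} extends the recursive greedy method of Chekuri and P\'al~\cite{CP} from paths to trees. Each subproblem has its own root, its own budget, and a ``responsibility set'' of up to $O(\log k)$ vertices that it must reach. The algorithm guesses a separator vertex, a split of the budget and a split of the responsibilities. A second algorithm replaces the guess of the budget by a binary search, which needs the returned value to be monotone in the budget. A third merges levels of the recursion to gain the factor $\log\log k$. Each of the three is analyzed by an induction, and the theorem is obtained by combining the last two.

We use one procedure with two arguments, and analyze it once. Three changes make this possible.
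\begin{itemize}
\item \emph{Every partial solution is an arborescence at the original root.} A new vertex is attached by the cheapest edge from the current arborescence. So a subproblem needs no root of its own, and solutions are never glued together.
\item \emph{One responsibility is enough.} The optimal vertices can be placed in $k^3$ consecutive positions, parents before children, so that each dyadic interval holds at most one vertex needed as a parent later (Lemma~\ref{lem:layout}). The tree can then be treated like a path, and cut into $h$ equal intervals for any power of two $h$. The factor $\log\log k$ comes from the choice of $h$ alone. This layout appears only in the analysis.
\item \emph{A call returns a list.} For each vertex and each rounded value, the list keeps the cheapest solution found that contains the vertex and has that value. So neither responsibilities nor budgets are passed down the recursion.
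\end{itemize}
We do not treat the length-constrained extensions in \cite[Section~4]{GN}.

\subsection{Related Work}

For directed Steiner tree with $k$ terminals, Charikar et al.~\cite{CCC} obtained the ratio $O(\log^3k)$ in quasi-polynomial time. Grandoni, Laekhanukit and Li~\cite{GLL} improved it to $O(\frac{\log^2k}{\log\log k})$ by rounding a lifted linear program. For \sto, later work gives polynomial-time algorithms that have polynomial ratios and may exceed the budget; see \cite{DDG} and, for unit costs, \cite{CGKUW}. We know of no earlier proof of the $O(\frac{\log k}{\log\log k})$ ratio for \sto other than that of Ghuge and Nagarajan. Our comparisons refer to the arXiv version of their paper.

Several of our ingredients are borrowed. The submodularity calculation that adds one to the ratio per level, which is \eqref{eq:chain} below, is due to Chekuri and P\'al~\cite{CP}. So are the ideas of enumerating values in place of budgets and of splitting into many pieces to reduce the depth. Requiring a subproblem to reach the vertices from which later pieces hang is the idea of \cite{GN}.

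The algorithms closest to ours in form are for submodular \emph{path} orienteering. Rohwedder and Zenklusen~\cite[Appendix~A]{RZ}, building on unpublished work of Fischer and Rohwedder, cut a layered graph into equal intervals and sweep them with a table indexed by endpoints. Rohwedder~\cite{Roh} uses a recursion that returns a path to every destination. Keeping a cheapest solution for each rounded value goes back to the knapsack scheme of Ibarra and Kim~\cite{IK}, and attaching a vertex by its cheapest edge is the step of Prim's algorithm.

Lemma~\ref{lem:layout} uses the heavy-child rule of Sleator and Tarjan~\cite{ST}, together with padded intervals like those in ancestry labeling schemes (see, e.g., \cite{DKR}). It is a linear version of the known fact that trees have balanced decompositions whose pieces have a constant number of boundary vertices, as in top trees~\cite{AHLT}. None of these results is used as a black box.

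\subsection{Preliminaries}

An instance consists of a directed graph $(V,E)$ on $n$ vertices, costs $c:E\to\mathbb{Z}_+$, a root $r$, a budget $B$, and a monotone submodular function $f:2^V\to\R_+$ given by a value oracle. An arborescence $T$ directed away from $r$ is \emph{feasible} if its total edge cost $c(T)$ is at most $B$. We also write $T$ for its vertex set. Fix a feasible $T^*$ of maximum value $\OPT=f(T^*)$.

As in \cite[Remark~2.1]{GN}, the depth of the recursion is set from a given bound $k$ on the number of vertices of $T^*$. We may assume $4\le k\le n$. Logarithms have base two. An oracle call or an arithmetic operation, including rounding, counts as one step.

Give cost $B+1$ to every edge that is missing or costs more than $B$. This makes the graph complete without changing the feasible solutions. (It also shows that handling the costs bit by bit would add only a factor $O(\log(nB+n))$ to the time.) Then delete all vertices at distance more than $B$ from $r$. Every remaining vertex lies on a feasible path from $r$.

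Write $f_X(A)=f(X\cup A)-f(X)$. Since $f$ is monotone and submodular, $f_X(A)$ is subadditive in $A$ and non-increasing in $X$. Hence
\begin{equation}\label{eq:sub}
f_Y(A_1\cup\dots\cup A_h)\le\sum_{j=1}^h f_{X_j}(A_j)
\qquad\text{whenever } X_1,\dots,X_h\subseteq Y.
\end{equation}

\section{Algorithm for Submodular Tree Orienteering}

Let $h\ge2$ be a power of two and let $d=\lceil 3\log k/\log h\rceil$, so that $h^d\ge k^3$. Section~\ref{subsec:alg} gives the algorithm and bounds its running time by $n^{O(hd)}$. Section~\ref{subsec:layout} constructs the layout, and Section~\ref{subsec:ratio} uses it to prove the ratio $2(d+1)$.

\subsection{The Main Algorithm}\label{subsec:alg}

For an arborescence $T$ and a vertex $v\notin T$, let $T+v$ be $T$ together with a cheapest edge from a vertex of $T$ to $v$. For $v\in T$, let $T+v=T$. Every arborescence in the algorithm is \emph{grown} from $\{r\}$ by zero or more such steps, and is stored with the order in which its vertices were added.

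We round values as follows. If $f(\{v\})=0$ for all $v$, then $f$ is zero and $\{r\}$ is optimal. Otherwise scale $f$ so that $\max_v f(\{v\})$ equals $M=2n(d+1)$. Then $M\le\OPT$ and $f(V)\le nM$. Define an integer \emph{score} $g$ along the order of growth by
\[
g(\{r\})=\lceil f(\{r\})\rceil,\qquad g(T+v)=g(T)+\lceil f_T(\{v\})\rceil .
\]
Each vertex contributes one term, and that term is rounded up. So whenever $T'$ is grown from $T$,
\begin{equation}\label{eq:score}
f(T')-f(T)\le g(T')-g(T)\qquad\text{and}\qquad 0\le g(T')\le f(T')+n .
\end{equation}

The procedure $\Grow(T,i)$ takes an arborescence $T$ and a depth $i\ge 0$. It returns a list of arborescences, all grown from $T$.

\begin{algorithm}[h]
\caption{$\Grow(T,i)$}
\begin{algorithmic}[1]
\If{$i=0$} \Return $\{T+v : v\in V\}$ \EndIf
\State $L\gets\{T\}$
\For{$j=1,\dots,h$} $L\gets\bigcup_{S\in L}\Grow(S,i-1)$ \EndFor
\For{each $v\in V$ and each $q\in\{0,1,\dots,nM+n\}$}
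\State mark one cheapest $S\in L$ with $v\in S$ and $g(S)=q$, if there is any
\EndFor
\State \Return the marked members of $L$
\end{algorithmic}
\end{algorithm}

\begin{remark}\label{rem:output}
To solve the instance, compute $\Grow(\{r\},d)$. Among its members of cost at most $B$, output one with the largest value of $f$.
\end{remark}

\begin{proposition}\label{prop:time}
The algorithm takes $n^{O(hd)}$ steps.
\end{proposition}
\begin{proof}
Every call returns at most $N=n(nM+n+1)=n^{O(1)}$ arborescences, so $|L|\le N^j$ after round $j$. A call therefore makes at most $1+N+\dots+N^{h-1}\le N^h$ recursive calls, and takes $N^{O(h)}$ further steps. The recursion has depth $d$.
\end{proof}

\subsection{Laying Out an Arborescence}\label{subsec:layout}

All intervals below consist of non-negative integers. A \emph{block} is an interval $[a2^b,(a+1)2^b)$ with integers $a,b\ge0$. Any two blocks are nested or disjoint. A \emph{layout} of an arborescence places its vertices at distinct integers, each parent before its children. Some positions may stay empty. An \emph{exit} of a block $I$ is a vertex placed in $I$ that has a child placed outside $I$.

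\begin{lemma}\label{lem:layout}
An arborescence with $m$ vertices can be laid out inside any interval of length at least $m^3$ so that every block has at most one exit.
\end{lemma}
\begin{proof}
We use induction on $m$; the case $m=1$ is trivial. Let $u$ be the root, and let $R_1,\dots,R_p$ be the subtrees rooted at its children, with sizes $m_1\le\dots\le m_p$. From left to right, reserve one position for $u$, then $4m_j^3$ positions for each $R_j$ with $j<p$, and then $m_p^3$ positions for $R_p$. There is enough room, because $m_j\le m/2$ for $j<p$ and so
\[
1+\sum_{j<p}4m_j^3+m_p^3\;\le\; m^2\Big(1+\sum_{j\le p}m_j\Big)\;=\;m^3 .
\]
For $j<p$, the positions reserved for $R_j$ include a block $J_j$ of length at least $m_j^3$. Indeed, there is a power of two $\ell$ with $m_j^3\le\ell<2m_j^3$, and any $2\ell$ consecutive positions include a block of length $\ell$. By induction, lay out $R_j$ inside $J_j$ for each $j<p$, and lay out $R_p$ in its reserved positions.

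Consider a block $I$. If $I$ lies inside some $J_j$, it holds only vertices of $R_j$, and has at most one exit by induction. Otherwise each $J_j$ lies inside $I$ or is disjoint from it, so no vertex of $R_1,\dots,R_{p-1}$ is an exit of $I$. This leaves $u$ and, by induction, at most one vertex of $R_p$. They cannot both be exits. If $I$ holds $u$ and a vertex of $R_p$, then it contains all positions from $u$ to the root of $R_p$, and so it holds every child of $u$.
\end{proof}

\subsection{The Approximation Ratio}\label{subsec:ratio}

Fix a layout of $T^*$ inside the block $[0,h^d)$ as in Lemma~\ref{lem:layout}. Parents, children and exits now refer to $T^*$ and this layout. For $A\subseteq T^*$, let $c^*(A)$ be the total cost of the edges of $T^*$ whose heads are in $A$.

\begin{lemma}\label{lem:main}
Let $I$ be a block of length $h^i$, and let $A$ be the set of vertices placed in $I$. Suppose that $T$ is grown from $\{r\}$ and contains every vertex outside $A$ that has a child in $A$. Then some $T'\in\Grow(T,i)$ contains the exit of $I$, if there is one, and satisfies
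\[
c(T')\le c(T)+c^*(A)\qquad\text{and}\qquad f_T(A)\le(i+1)\big(g(T')-g(T)\big).
\]
\end{lemma}
\begin{proof}
We use induction on $i$. Let $i=0$. If $A\subseteq T$, take $T'=T+r=T$. Otherwise $A=\{v\}$ with $v\notin T$, and we take $T'=T+v$. The cost bound holds because the parent of $v$ is in $T$. The value bound holds by the definition of $g$.

Now let $i\ge1$. Cut $I$ into blocks $I_1,\dots,I_h$ of length $h^{i-1}$, from left to right, holding the sets $A_1,\dots,A_h$. Put $T_0=T$. For $j=1,\dots,h$, apply the induction hypothesis to $I_j$ and $T_{j-1}$ to obtain $T_j\in\Grow(T_{j-1},i-1)$. To see that it applies, let $u\notin A_j$ have a child in $A_j$. If $u\notin A$, then $u\in T$. Otherwise $u\in A_l$ for some $l<j$, since parents precede children; then $u$ is the exit of $I_l$, so $u\in T_l$. In both cases $u\in T_{j-1}$.

Each $T_j$ belongs to $L$ after round $j$, so $T_h$ is in the final list $L$. Summing the cost bounds gives $c(T_h)\le c(T)+c^*(A)$. We also have
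\begin{equation}\label{eq:chain}
\begin{aligned}
f_T(A)&\le f(T_h)-f(T)+f_{T_h}(A) &&\text{by monotonicity}\\
&\le g(T_h)-g(T)+\sum_{j=1}^h f_{T_{j-1}}(A_j) &&\text{by \eqref{eq:score} and \eqref{eq:sub}}\\
&\le g(T_h)-g(T)+i\sum_{j=1}^h\big(g(T_j)-g(T_{j-1})\big) &&\text{by induction}\\
&=(i+1)\big(g(T_h)-g(T)\big).
\end{aligned}
\end{equation}

Let $v$ be the exit of $I$, or $v=r$ if there is none. An exit of $I$ is also an exit of the block $I_j$ that holds it, so $v\in T_h$. By \eqref{eq:score}, $0\le g(T_h)\le nM+n$. For the pair $(v,g(T_h))$ the algorithm therefore marks some $T'$ with $v\in T'$, $g(T')=g(T_h)$ and $c(T')\le c(T_h)$. This $T'$ has all the required properties.
\end{proof}

\begin{theorem}\label{thm:tradeoff}
For every power of two $h\ge2$ and $d=\lceil3\log k/\log h\rceil$, the algorithm of Remark~\ref{rem:output} finds a feasible arborescence of value at least $\frac{\OPT}{2(d+1)}$ in $n^{O(hd)}$ steps.
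\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:main} with $I=[0,h^d)$ and $T=\{r\}$. Here $A=T^*$, so the condition on $T$ is vacuous. We obtain $T'\in\Grow(\{r\},d)$ with $c(T')\le c(T^*)\le B$. Using $0\le f(T)\le g(T)$, then \eqref{eq:score}, and then $(d+1)n=M/2\le\OPT/2$, we get
\[
\OPT=f(T)+f_T(T^*)\le(d+1)\,g(T')\le(d+1)\big(f(T')+n\big)\le(d+1)f(T')+\frac{\OPT}{2}.
\]
Thus $f(T')\ge\frac{\OPT}{2(d+1)}$, and the output is at least as good. Proposition~\ref{prop:time} gives the running time.
\end{proof}

Finally, let $h$ be the power of two with $\log^\epsilon k<h\le2\log^\epsilon k$. Then $d=O(\frac{\log k}{\log\log k})$ and $hd=O(\log^{1+\epsilon}k)$, which proves Theorem~\ref{thm:main}.

\section{Applications}

The reductions in \cite[Section~3]{GN} use the algorithm for \sto only through its guarantee, so they apply to ours unchanged. We recall the main one.

\paragraph{Directed Steiner tree.}
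Suppose that $k$ terminals must be connected to $r$ at minimum cost. In the metric closure, some optimal arborescence has at least two children at every non-terminal other than $r$, and so has at most $2k$ vertices. Let $D$ be the largest distance from $r$ to a terminal. The optimal cost lies between $D$ and $kD$, so by trying $O(\log k)$ values we may assume that $B$ lies between the optimal cost and twice that cost.

Apply Theorem~\ref{thm:main} repeatedly with budget $B$, letting $f$ count the terminals not yet reached. If $\rho=O(\frac{\log k}{\log\log k})$ is its ratio, each round reaches at least a $1/\rho$ fraction of these terminals. After $O(\rho\log k)$ rounds, the union of the solutions contains an arborescence through all terminals. This recovers the $O(\frac{\log^2k}{\log\log k})$ ratio of \cite{GLL}, with the running time $n^{O(\log^{1+\epsilon}k)}$ of \cite{GN}.

\end{document}
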